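# Inversion formulae and efficient estimators of component survival functions in coherent systems

Claude

*Autonomous unpublished manuscript*

Twice censored data record the time and the cause of failure of a system with three independent components. We study the corresponding problem for an arbitrary coherent system. We first show that the time and the cause of failure determine the component distributions, in the system and in all its minors, if and only if the system is series–parallel. We then consider autopsy data, which record the set of failed components, and determine exactly which systems allow regular $\sqrt n$-estimation. The criterion is a rank condition on the sets of critical components. When it holds, we construct asymptotically normal and semiparametrically efficient estimators. The densities need only be bounded above and below and have a limit at the right end of their support. When it fails, the minimax rate is at best $n^{-1/3}$.

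**1. Introduction.** A lifetime is often seen only through a system to which it belongs. Patilea and Rolin [11] treated the systems $\max\{\min(T,V),U\}$ and $\min\{\max(T,U),V\}$, observed through the failure time and the component responsible for it. They inverted both models explicitly and derived product-limit estimators. We ask how far such a theory extends. For which systems can the model be inverted? For which systems can the component distributions be estimated as in the Kaplan–Meier case, at rate $\sqrt n$ and with an efficient normal limit?

Our first result, Theorem 3.1, is that inversion from the cause of failure, valid also in all minors, is possible exactly for series–parallel systems. The positive half iterates known formulae (see [11, 12]). The new part is the converse. For instance, the median of three independent variables, together with its label, does not identify their laws.

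For general systems the standard observation scheme is the autopsy model of Meilijson [8]. Its identifiability was studied in [1, 6, 8, 10], and parametric estimation in [9]. It includes second-price auctions in which the price and the winner are recorded [2]. Komarova [6, 7] obtained consistent sieve estimators for these auctions and for $k$-out-of-$m$ systems. Cherapanamjeri, Daskalakis, Ilyas and Zampetakis [4] showed that, with $m$ bidders and densities bounded above and below, $\varepsilon^{-O(m)}$ auctions give uniform accuracy $\varepsilon$. Normal limits are known when the failure times of the failed components are also observed [5]. We know of no nonparametric limit distribution or efficiency theorem for autopsy data beyond cases that reduce to explicit product-limit formulae.

Our main result, Theorem 4.1, gives such a theorem for every coherent system for which one is possible. The difficulty is that the equations of the model are singular at both ends of the time axis and are usually overdetermined. We control them by an energy identity, combined with an analysis of cut sets at the left end and of path sets at the right end.

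Section 2 describes the two models and Section 3 treats inversion. Section 4 states the main theorem and proves the lower bounds. The estimators are defined in Section 5. Sections 6 and 7 establish a preliminary rate and asymptotic normality.

**2. Latent variables models.** The components $1,\dots,m$ have independent lifetimes $X_j$ with continuous distribution functions $F_j$. We put $F=(F_1,\dots,F_m)$. A coherent system is given by its family $\mathcal C$ of *cut sets*. This family is closed under supersets and does not contain $\emptyset$, and every component belongs to a minimal cut set. A set $B$ is a *path set* if $B^c\notin\mathcal C$. The system fails at the first time $Y$ at which the failed components form a cut set.

We write $x^S=\prod_{j\in S}x_j$, $x[S]=\sum_{j\in S}x_j$ and $\bar x=1-x$. We abbreviate $S\setminus\{i\}$ and $S\cup\{j\}$ to $S-i$ and $S+j$. The distribution function of $Y$ is $H=h(F)$, where
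$$h(x)=\sum_{S\in\mathcal C}x^S\bar x^{S^c}.$$
Let $h_j=\partial h/\partial x_j$.

In the *cause model* we observe $Y$ and the index $j$ for which $X_j=Y$. The subdistributions are
$$H_j(dt)=h_j(F(t))\,F_j(dt).\tag{1}$$

In the *autopsy model* we observe $Y$ and $D=\{j:X_j\le Y\}$. The *critical set* of a cut set $D$ is $K_D=\{i\in D:D-i\notin\mathcal C\}$. The possible values of $D$ form the family $\mathcal D=\{D\in\mathcal C:K_D\neq\emptyset\}$. Let $M_j(dt)=F_j(dt)/F_j(t)$ be the reverse hazard measures. Summing over the component of $K_D$ that fails last gives the subdistributions
$$G_D(dt)=\pi_D(t)\,M[K_D](dt),\qquad \pi_D=F^D\bar F^{D^c}.\tag{2}$$

The law of $(Y,D)$ is $P=P_F$, and $P_n$ is the empirical law of $n$ independent copies. A function of the observation is written $w_D(t)$, so that $Pw=\sum_D\int w_D\,dG_D$. Sums over $D$ run over $\mathcal D$. A decoration on $F$ is inherited by the quantities derived from it.

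**3. Inversion formulae.** A *minor* of a system is obtained by freezing some lifetimes at $0$ or $\infty$ and discarding the components that become irrelevant. For example, right censoring ($U=0$) and left censoring ($V=\infty$) are minors of the first model of [11].

Call a system *invertible* if, in the system and in each of its minors, the $H_j$ determine the $F_j$ among the continuous distribution functions that increase strictly from $0$ to $1$ on a given interval. The choice of interval is immaterial. A system is *series–parallel* if it is built from single components by putting disjoint subsystems in series or in parallel.

THEOREM 3.1. *A coherent system is invertible if and only if it is series–parallel.*

PROOF. Suppose that the system consists of disjoint subsystems $S_l$ in series. Let $H^{(l)}$ and $H^{(l)}_j$ be the lifetime distribution and the subdistributions of $S_l$ taken alone. By (1), for $j\in S_l$,
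$$\bar H^{(l)}(t)=\exp\Big\{-\int_0^t\frac{dH[S_l]}{\bar H}\Big\},\qquad dH^{(l)}_j=\frac{\bar H^{(l)}}{\bar H}\,dH_j.$$
For subsystems in parallel,
$$H^{(l)}(t)=\exp\Big\{-\int_t^\infty\frac{dH[S_l]}{H}\Big\},\qquad dH^{(l)}_j=\frac{H^{(l)}}{H}\,dH_j.$$
Iterating these formulae inverts any series–parallel system, and its minors are again series–parallel.

For the converse we use the monotone case of Stetsenko's classification of the minimal Boolean functions that are not read-once [13]. It states that a system which is not series–parallel has a minor whose minimal cut sets are, up to relabelling, one of the following:

- (a) $\{0,1\},\dots,\{0,d\},\{1,\dots,d\}$, for some $d\ge2$;
- (b) $\{1,2\},\{4,5\},\{1,3,5\},\{2,3,4\}$ (the bridge);
- (c) $\{1,2\},\{2,3\},\{3,4\}$.

We show that none of these is identifiable. On $[0,1]$ put $u=1-t$, $x=t+tu/2$ and $y=t-tu/2$. These are strictly increasing distribution functions, and
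$$xy'-yx'=t^2,\qquad \bar yx'-\bar xy'=u^2.$$

In case (a), take $F_0=z$, $F_1=x$, $F_2=y$ and $F_j(t)=t$ for $j\geq3$. Then $H_1'-H_2'=zu^d-\bar zt^d$, which vanishes for $z=t^d/(t^d+u^d)$. Exchanging $F_1$ and $F_2$ only exchanges $H_1$ and $H_2$. It therefore leaves the observed law unchanged.

In case (b),
$$h=\bar x_3\{1-(1-x_1x_2)(1-x_4x_5)\}+x_3(1-\bar x_1\bar x_4)(1-\bar x_2\bar x_5).$$
Take $F_1=F_5=x$, $F_2=F_4=y$ and $F_3=z$. Then $H_1=H_5$, $H_2=H_4$ and $H_1'-H_2'=z(1-\bar x\bar y)u^2-\bar z(1-xy)t^2$. This vanishes if
$$\frac z{\bar z}=\frac{t(1+t+t^2u/4)}{u(1+u+u^2t/4)},$$
and the right side increases strictly from $0$ to $\infty$. The permutation $(1\,2)(4\,5)$ preserves the system. Hence exchanging $x$ and $y$ preserves the observed law.

In case (c), use a new time $\tau\in\mathbb R$ and look for solutions of the form $F_1=F_4=y$, $F_2=F_3=z$ with $H=e^\tau/(1+e^\tau)$. Since $H=z^2+2yz\bar z$, we must take
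$$y=\frac{H-z^2}{2z\bar z},\qquad \bar y=\frac{\bar H-\bar z^2}{2z\bar z}.$$
Write $z=e^\theta/(1+e^\theta)$ and $\varphi(\tau,\theta)=1+(z-H)^2/(H\bar H)$. Then (1) becomes
$$2\,dH_2=\varphi\,\theta'\,dH,\qquad 2\,dH_1=2z\bar z\,dy=(1-\varphi\,\theta')\,dH.$$
For $\theta_0=2\tau/3$ and $v=e^{\tau/3}$, we have $\varphi(\tau,\theta_0)=1+v(1-v)^2/(1+v^2)^2<3/2$. Consider the equation
$$\theta'=\tfrac23\,\varphi(\tau,\theta_0)/\varphi(\tau,\theta).$$
When $|\theta-\theta_0|\le1$, we have $|\partial_\theta\varphi|\le Ce^{-|\tau|/3}$. By Gronwall's inequality, every solution with $|\theta(0)|$ small stays within distance $1$ of $\theta_0$ on $\mathbb R$. The preceding displays show that $y$ and $z$ then increase strictly from $0$ to $1$. All these solutions give the same $H_1=H_4$ and $H_2=H_3$. $\square$

REMARK. We do not decide whether some system that is not series–parallel is identifiable when freezing is disallowed. This does not happen for a system that fails at the $k$th component failure, $1<k<m$. Example (a) carries over with $F_3=\dots=F_m=z$ and $z/\bar z$ a suitable multiple of $t^2/u^2$.

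**4. Information in the autopsy model.** From now on we observe $(Y,D)$. Let $\mathcal F$ be the class of $F$ whose components have densities $f_j$ on $[0,1]$ that are bounded away from $0$ and $\infty$ and have a limit at $1$. The bounds are unknown to the statistician.

Put $u=1-t$ and $r_j=f_j/F_j$. Then $G_D$ has density
$$p_D=\pi_D\,r[K_D]\asymp\mu_D(t):=t^{|D|-1}u^{m-|D|}.$$
We write $\|w\|^2=\sum_D\int w_D^2\mu_D\,dt$.

A *direction* is a bounded, locally Lipschitz function $\eta:(0,1]\to\mathbb R^m$ with $\eta(1)=0$ and $t\eta'$ bounded. The submodel $(F_je^{\varepsilon\eta_j})_j$ has the bounded score $s=s(\eta)$ given by
$$s_D=\frac{\eta'[K_D]}{r[K_D]}+\ell_D,\qquad \ell_D=\eta[D]-\zeta[D^c],\qquad \zeta_j=\frac{F_j\eta_j}{\bar F_j}.\tag{3}$$
A bounded score $b_j$ for $X_j$ corresponds to $\eta_j(t)=F_j(t)^{-1}\int_0^tb_j\,dF_j$. Hence the closure of the scores (3) in $L^2(P)$ is the full nonparametric tangent space.

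Let $\chi=\chi_\delta$ equal $1$ on $[2\delta,1-2\delta]$, vanish outside $[\delta,1-\delta]$ and be linear in between. Then
$$s_D(\chi\eta)=\chi s_D(\eta)+\chi'\eta[K_D]/r[K_D].\tag{4}$$
The last term is bounded uniformly in $\delta$ and is supported on a set of probability $O(\delta)$. So the directions with compact support in $(0,1)$, whose submodels stay in $\mathcal F$, already give a dense set of scores.

Fix $j$ and $t_0\in(0,1)$, and let $\theta=\log F_j(t_0)$. An *influence function* at $F$ is a $w\in L^2(P)$ such that $Pw=0$ and $P[ws(\eta)]=\eta_j(t_0)$ for every direction. If one exists, its projection $w_*$ on the tangent space is the efficient influence function, and $\sigma^2=Pw_*^2$ is the variance bound ([14], Chapter 25).

The rank condition is:

(R) *The indicator vectors of the sets $K_D$, $D\in\mathcal D$, span $\mathbb R^m$.*

A component that belongs to every cut set belongs to every $K_D$. So (R) implies *Nowik's condition* that there is at most one such component. The latter is necessary for identifiability [1, 10], since two such components enter (2) only through the product of their distribution functions.

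THEOREM 4.1. (i) *Suppose that* (R) *holds, and let $F\in\mathcal F$. For every $j$ and $t_0\in(0,1)$, the efficient influence function exists, and the estimator $\hat\theta$ defined in* (7) *satisfies*
$$\sqrt n(\hat\theta-\theta)=\sqrt n\,P_nw_*+o_P(1)\rightsquigarrow N(0,\sigma^2).$$
*Thus $e^{\hat\theta}$ is a regular and efficient estimator of $F_j(t_0)$, jointly for finitely many pairs $(j,t_0)$. The variance estimator in* (7) *is consistent. Moreover, there is an estimator $\check F$, whose components are distribution functions, such that for every $\delta>0$*
$$\sup_{[\delta,1-\delta]}|\check F-F|=O_P(n^{-1/2}).$$

(ii) *Suppose that* (R) *fails. There is a component $j$ such that $F_j(t_0)$ has no regular $\sqrt n$-consistent estimator, for any $t_0\in(0,1)$ and at any $F\in\mathcal F$. There is also $c>0$ such that every estimator $\tilde F_j$ satisfies*
$$\sup_F\,\mathrm{Pr}_F\Big\{\int_{1/3}^{2/3}(\tilde F_j-F_j)^2dt\ge cn^{-2/3}\Big\}\ge\frac18,$$
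*where $F$ ranges over the members of $\mathcal F$ with densities in $[1/2,2]$. Under Nowik's condition, the estimator $\hat F$ of Section 5 attains this rate.*

Meilijson's condition [8], that the minimal cut sets span $\mathbb R^m$, implies (R), because $K_C=C$ for a minimal cut set $C$. This covers systems that fail at the $k$th component failure, $k<m$, and in particular second-price auctions ($k=m-1$). The bridge and the first system of [11] satisfy (R) but not Meilijson's condition. The second system of [11] falls under (ii).

PROOF OF THE LOWER BOUNDS IN (ii). Choose $v\in\mathbb R^m$ and $j$ such that $v[K_D]=0$ for all $D$ and $v_j\ne0$. For $\eta=v\,(\varepsilon-|t-t_0|)_+$, the first term of the score (3) vanishes. Hence $Ps^2=O(\varepsilon^3)$, whereas $\eta_j(t_0)=v_j\varepsilon$. The variance bounds of these submodels are unbounded as $\varepsilon\to0$, so the convolution theorem excludes a regular estimator.

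Next, divide $[1/3,2/3]$ into $L$ equal intervals. Let $\phi_l$ be the tent function on the $l$th interval, with a small fixed slope. For $b\in\{0,1\}^L$ put $F_i(t)=t\exp\{v_i\sum_lb_l\phi_l(t)\}$. These distributions lie in the stated class, and $r[K_D]$ does not depend on $b$.

Changing one coordinate of $b$ changes $P$ by $O(L^{-3})$ in squared Hellinger distance. It changes $F_j$ by order $L^{-3}$ in squared $L^2$ distance. Take $L$ to be a large multiple of $n^{1/3}$. By Assouad's lemma, for any estimator of $b$ there is a $b$ at which it makes at least $L/4$ errors on average. It then makes at least $L/8$ errors with probability at least $1/8$. Apply this to the hypothesis nearest to $\tilde F_j$. $\square$

**5. The estimators.** For two vectors $F,\tilde F$ of continuous distribution functions, define
$$\psi^{F,\tilde F}_D=2\,\frac{\sqrt{\tilde\pi_D}-\sqrt{\pi_D}}{\sqrt{\tilde\pi_D}+\sqrt{\pi_D}},\qquad T_n(F,\tilde F)=\Big(P_n-\frac{P_F+P_{\tilde F}}2\Big)\psi^{F,\tilde F},$$
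with $0/0=0$. The bounded transform is borrowed from $\rho$-estimation [3], but is applied here to $\pi_D$ instead of the density.

The preliminary estimator $\hat F$ minimizes $\sup_{\tilde F}T_n(\cdot,\tilde F)$ up to $1/n$. The criterion is invariant under increasing time changes. It therefore suffices to choose one approximate minimizer for each ordered sequence of sets $D$, which makes $\hat F$ measurable.

Let $g(x)=\operatorname{artanh}\sqrt x$, and put
$$d_D^2=\min\Big\{1,\ (\log\tilde\pi_D-\log\pi_D)^2+\sum_{i\notin D}\big(g(\tilde F_i)-g(F_i)\big)^2\Big\},$$
where equal infinite values have difference $0$. We use the loss $\mathcal L(F,\tilde F)=P_Fd^2$ and the pseudometric $\Delta(F,\tilde F)=\|d\|$.

The final estimator is a one-step correction with sample splitting, as in [14], Chapter 25. Let $k\asymp n^{0.51}$ be even. Divide $[0,1]$ into cells $I$ at the points $\sin^2(\pi l/2k)$, $0\le l\le k$. Let $\Pi$ replace $w_D$ on each cell by its $\mu_D$-average.

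From the first $n_1=\lfloor n/\log n\rfloor$ observations, compute $\hat F$ and the histogram $\hat p$. On the cell $I$, the function $\hat p_D$ is the multiple of $\mu_D$ whose integral is the observed frequency of $I\times\{D\}$.

Consider the countable class of $\tilde F$ whose densities are constant on cells, have rational cell probabilities and take values in $[1/\log n,\log n]$. Call a member *admissible* if
$$\Delta(\tilde F,\hat F)\le n^{-1/3}\log n,\qquad \max_{I,D}\int_I\big(\sqrt{\tilde p_D}-\sqrt{\hat p_D}\big)^2dt\le\frac{(\log n)^3}n.\tag{5}$$

Let $\kappa$ be the larger of $2$ and the smallest size of a path set. Put
$$\omega_D=t^{|D|-0.1}u^{\kappa-0.1},\qquad \|w\|_\omega=\min_{c\in\mathbb R}\|(w-c)/\sqrt\omega\|,$$
$$J(\tilde F)=\inf\big\{\tilde Pw^2+\|w\|_\omega^2/\log n:\ w\text{ is an influence function at }\tilde F\big\}.\tag{6}$$
Let $F^\circ$ be the first admissible element, in a fixed enumeration, that minimizes $J$ over the admissible elements up to $1/n$. Let $w^\circ$, fixed in advance for each element, attain $J(F^\circ)$ up to $1/n$. With $P^{(2)}$ the empirical law of the remaining observations, define
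$$\hat\theta=\log F^\circ_j(t_0)+P^{(2)}\Pi w^\circ,\qquad \hat\sigma^2=P^\circ(w^\circ)^2.\tag{7}$$
If no admissible element has finite $J$, set both to $0$. We make no claim about the cost of computing these estimators.

**6. Convergence of the preliminary estimator.** In this section $F$ is any vector of continuous distribution functions, and constants depend only on $m$.

LEMMA 6.1. *There is $c>0$ such that $\psi=\psi^{F,\tilde F}$ satisfies $(\tilde P-P)\psi\ge c\mathcal L(F,\tilde F)$ and $P\psi^2\le4\mathcal L(F,\tilde F)$.*

PROOF. The second bound follows from $\psi=2\tanh\{\frac14\log(\tilde\pi/\pi)\}$.

The functions $F^\dagger_i=(F_i\tilde F_i)^{1/2}$ are distribution functions. Where they are positive, their reverse hazards are $(M_i+\tilde M_i)/2$. Since $P^\dagger$ has mass one, (2) gives
$$P(\pi^\dagger/\pi-1)+\tilde P(\pi^\dagger/\tilde\pi-1)\le0.$$
We always have $\pi^\dagger\ge\sqrt{\pi\tilde\pi}$. When $\pi_D\tilde\pi_D>0$, more precisely,
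$$\pi_D^\dagger=\sqrt{\pi_D\tilde\pi_D}\,\prod_{i\notin D}\cosh\{g(\tilde F_i)-g(F_i)\}.$$
With $\rho=\sqrt{\tilde\pi/\pi}$, it follows that
$$\frac{\pi^\dagger}\pi-1-\psi=\Big(\frac{\pi^\dagger}\pi-\rho\Big)+\frac{(\rho-1)^2}{\rho+1}\ge c\,d^2,$$
as one sees by treating $|\log\rho|\le1$ and $|\log\rho|>1$ separately. By symmetry, $\pi^\dagger/\tilde\pi-1+\psi\ge0$. Integrate these two inequalities with respect to $P$ and $\tilde P$, respectively, and add. $\square$

PROPOSITION 6.2. *$\mathcal L(F,\hat F)=O_P(n^{-2/3})$, uniformly in $F$.*

PROOF. Let
$$Z_n=\sup_{\tilde F}\{(P_n-P)\psi^{F,\tilde F}-c\mathcal L(F,\tilde F)/4\}.$$
By Lemma 6.1, $T_n(F,\tilde F)\le Z_n-c\mathcal L(F,\tilde F)/4$. Since $T_n$ is antisymmetric,
$$c\mathcal L(F,\hat F)/4-Z_n\le T_n(\hat F,F)\le Z_n+1/n.$$
It remains to bound $Z_n$.

We first bound the bracketing entropy of $\{\psi^{F,\tilde F}\}$ in $L^2(P)$. Fix $D$ and put $A=F^D$ and $B=\bar F^{D^c}$. Since $\pi_D=AB$ and $dG_D\le B\,dA$, we have $G_D(\pi_D\le\varepsilon)\le2\sqrt\varepsilon$. So, for $i\ge1$, the set $\{e^{-i}<\pi_D\le e^{1-i}\}$ has mass $O(e^{-i/2})$.

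On this set, differentiation shows that $\psi$ is increasing and $4$-Lipschitz in each of $\log(\tilde A^{1/2}+e^{-i/2})$ and $\log(\tilde B^{1/2}+e^{-i/2})$. These are monotone functions of $t$ with values in an interval of length at most $i$. Bracket them to accuracy $\varepsilon e^{i/8}$ for the normalized restriction of $G_D$. This costs entropy $O(ie^{-i/8}/\varepsilon)$ ([15], Theorem 2.7.5), and a single bracket suffices for large $i$. Summing over $i$ and $D$ gives brackets of size $O(\varepsilon)$ with entropy $O(1/\varepsilon)$.

The maximal inequality for bounded classes ([15], Lemma 3.4.2) now gives
$$E^*\sup_{P\psi^2<\delta^2}|(P_n-P)\psi|\lesssim\sqrt{\delta/n},\qquad \delta\ge n^{-1/3}.$$
Apply this with $\delta^2=2^ixn^{-2/3}$, $i\ge0$, $x\geq1$, and use $\mathcal L\ge P\psi^2/4$. We obtain
$$\mathrm{Pr}^*(Z_n>xn^{-2/3})\lesssim\sum_i(2^ix)^{-3/4}\lesssim x^{-3/4}.\qquad\square$$

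From now on assume Nowik's condition. Let $a$ denote the component that belongs to every cut set. If there is none, terms involving $a$ are to be omitted.

For $F\in\mathcal F$, we have $\int_\delta^{1-\delta}|\hat F-F|^2dt\lesssim\mathcal L(F,\hat F)$, with a constant depending on $\delta$ and the density bounds. Indeed, each $i\ne a$ lies outside some $D\in\mathcal D$, and $g'\ge1/2$. The component $F_a$ is then recovered from $\pi_D$. This completes the proof of Theorem 4.1(ii).

**7. Asymptotic normality.** The main step is to bound a direction by a norm of its score that gives little weight to the two ends of $[0,1]$. For a direction $\eta$ with score $s$, put
$$V_D=\sum_{i\notin D}\frac{F_i\eta_i^2}{\bar F_i^2},\qquad \mathcal E(t)=\sum_Dp_D(\ell_D^2+V_D),$$
$$\dot H(t)=P[s;Y\le t]=\sum_D\pi_D\,\eta[K_D].$$
The two expressions for $\dot H$ are both the derivative of $h(Fe^{\varepsilon\eta})$ at $\varepsilon=0$. Define
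$$\omega^\delta_D=\min(1,t/\delta)^{|D|-0.1}\min(1,u/\delta)^{\kappa-0.1},$$
$$N_\delta^2=P[\omega^\delta s^2]+\delta^{-1}\dot H(1-\delta)^2.$$
Since $\dot H(1-\delta)=-P[s;Y>1-\delta]$, the Cauchy–Schwarz inequality gives $N_{\delta/2}\lesssim N_\delta\lesssim\|s\|$.

LEMMA 7.1. *There is $\varepsilon_0=\varepsilon_0(m)>0$ with the following property. Suppose that $1/L\le f_i\le L$, and that $f_i(t)/f_i(t')\le1+\varepsilon_0$ for $t,t'\ge1-u_0$. Then there are $C$ and $\delta_0$, depending only on $m,L,u_0$, such that for every direction and every $\delta\le\delta_0$,*
$$\int_\delta^{1-\delta}\Big\{\mathcal E+\sum_Dp_D\frac{\eta[K_D]^2}{u^2}\Big\}dt\le CN_\delta^2.\tag{8}$$
*If* (R) *holds, then also*
$$\sup_{[\delta,1-\delta]}|\eta|^2+\int_\delta^{1-\delta}|\eta'|^2dt\le C_\delta N_\delta^2.\tag{9}$$

PROOF. *Step 1: an energy identity.* Let $Q(t)$ be the second derivative of $h(F(t)e^{\varepsilon\eta(t)})$ at $\varepsilon=0$. The first two derivatives of $\log\pi_D$ in $\varepsilon$ are $\ell_D$ and $-V_D$. Differentiating $H'=\sum_D\pi_Dr[K_D]$ twice in $\varepsilon$ therefore yields
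$$Q'=2\sum_Dp_Ds_D\ell_D-\mathcal E.\tag{10}$$
We need an upper bound for $-Q$ near $1$ and an upper bound for $Q$ near $0$.

*Step 2: the right end.* We first note that
$$\text{every }i\ne a\text{ lies outside some }D\in\mathcal D\text{ with }|D^c|\le\kappa.\tag{11}$$
If $i$ belongs to a smallest path set $B$, then $|B|\ge2$, and we take $D^c=B-i'$ with $i'\in B-i$. Otherwise take $D^c=B-i'+i$, where $B$ is any smallest path set and $i'\in B$. In both cases $D^c$ is not a path set, while $D^c+i'$ is.

Let $t\ge1/2$. By (11), $u^\kappa\sum_{i\ne a}\zeta_i^2\lesssim\mathcal E$. If $a$ exists, then $\kappa=2$, and the full set belongs to $\mathcal D$ with $\ell=\sum_i\eta_i$. This gives $\eta_a^2\lesssim\mathcal E$. In all cases,
$$u^\kappa|\eta|^2\lesssim u^2\mathcal E.\tag{12}$$

Let $\mathcal B$ be the family of minimal path sets other than $\{a\}$. Its members have at least $\kappa$ elements and do not contain $a$. Put
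$$W=\sum_{B\in\mathcal B}\bar F^B\sum_{i\in B}\Big\{\zeta[B-i]^2+\sum_{i'\in B-i}\zeta_{i'}^2\Big\}.$$
For $|B|=l$, the sum over $i$ equals $(l-2)\zeta[B]^2+l\sum_{i\in B}\zeta_i^2$. It is at least $\sum_{i\in B}\zeta_i^2$. By the Cauchy–Schwarz inequality, it is also at least $l\sum_{i\ne i'\in B}\zeta_i\zeta_{i'}$, the sum being over ordered pairs.

Each pair $(B,i)$ gives a different pair $(D,i)$ with $D=(B-i)^c$ and $i\in K_D$. For this pair,
$$\pi_Dr_i=\bar F^BF^{D-i}f_i/\bar F_i,\qquad \zeta[B-i]=\eta[D]-\ell_D,\qquad \sum_{i'\in B-i}\zeta_{i'}^2\le V_D.$$
Near $1$, the factors $F^{D-i}$ and $uf_i/\bar F_i$ are close to $1$. Let $\varepsilon=1/(40\kappa)$. If $\varepsilon_0$ and $u$ are small enough, then, using (12),
$$W\le(1+\varepsilon/2)u\mathcal E+Cu^\kappa|\eta|^2\le(1+\varepsilon)u\mathcal E.$$

By inclusion–exclusion, $1-h(x)=\sum_Sc_S\bar x^S$. Here $S$ runs over the unions of minimal path sets, and $c_S=1$ if $S$ is itself a minimal path set. Thus
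$$-Q=\sum_Sc_S\bar F^S\sum_{i\ne i'\in S}\zeta_i\zeta_{i'}-\sum_ih_iF_i\eta_i^2.$$
The minimal sets $S$ contribute at most $W/\kappa$. If $S$ is not minimal and $i\in S-a$, then $i\in B\subsetneq S$ for some $B\in\mathcal B$. Hence $\bar F^S\zeta_i^2\lesssim uW$. If also $a\in S$, then
$$\bar F^S|\zeta_a\zeta_i|\le|\eta_a|(\bar F^BW)^{1/2}\lesssim u(\eta_a^2+W).$$
Since $h_i\ge0$ and $h_aF_a=H$, we get
$$-Q\le W/\kappa+Cu(W+\eta_a^2)-H\eta_a^2.$$
For small $u$ it follows that $-(\kappa-0.1)Q\le\vartheta u\mathcal E$, with a constant $\vartheta<1$.

Let $\Omega=(u/\delta)^{\kappa-0.1}$. By (10), on $[1-\delta,1]$,
$$(\Omega Q)'\le\Omega\Big\{2\sum_Dp_Ds_D\ell_D-(1-\vartheta)\mathcal E\Big\}\le\frac\Omega{1-\vartheta}\sum_Dp_Ds_D^2.$$
Integration gives
$$-Q(1-\delta)\le CN_\delta^2.\tag{13}$$

*Step 3: the left end.* Put $U(t)=\sum_{S\in\mathcal C}t^{|S|}\eta[S]^2$. If $S_0\subset S$ is a minimal cut set and $t\le1/2$, then
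$$t^{|S|}\eta[S]^2\lesssim t^{|S_0|}\Big\{\eta[S_0]^2+t\sum_{i\notin S_0}\eta_i^2\Big\}\lesssim t^{|S_0|}(\ell_{S_0}^2+V_{S_0}).$$
Hence $U\lesssim t\mathcal E$ on $(0,1/2]$.

Fix $\tau\in[\delta,2\delta]$. For $l\ge1$ define
$$|\phi|_l^2=\tau^l\int_0^\tau(t/\tau)^{2l-0.1}\phi^2\,\frac{dt}t.$$
These norms satisfy
$$|\phi|_{l+1}\le\sqrt\tau\,|\phi|_l,\qquad |t\phi|_l=\sqrt\tau\,|\phi|_{l+1},\qquad |s_D|_{|D|}\lesssim N_\delta.$$
Let $\Xi=\sum_{S\in\mathcal C}|\eta[S]|_{|S|}$, which is finite, and let $Z=N_\delta+\sqrt\tau\,\Xi$.

For $S\in\mathcal D$ put $z_S=s_S+\zeta[S^c]$. For $i\notin S$ we have $|\zeta_i|\lesssim t|\eta_i|$ and $\eta_i=\eta[S+i]-\eta[S]$. Therefore (3) gives
$$\eta'[K_S]=r[K_S]\,(z_S-\eta[S]),\qquad |z_S|_{|S|}\lesssim Z.\tag{14}$$
We bound $\eta[S]$ for each cut set $S$, with $l=|S|$, in three cases.

(a) *$S$ is minimal.* Then (14) reads $(F^S\eta[S])'=z_S\,(F^S)'$. Hence
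$$|\eta[S](t)|\lesssim\int_0^t(v/t)^l|z_S(v)|\,dv/v.$$
Young's convolution inequality in the variable $\log t$ and the Cauchy–Schwarz inequality give
$$|\eta[S]|_l+\tau^{l/2}|\eta[S](\tau)|\lesssim Z.$$

(b) *$S-i-i'\in\mathcal C$ for some distinct $i,i'\in S$.* Then
$$\eta[S]=\eta[S-i]+\eta[S-i']-\eta[S-i-i'].$$
Hence $|\eta[S]|_l\lesssim\sqrt\tau\,\Xi$ and $\tau^l\eta[S](\tau)^2\lesssim\tau U(\tau)$.

(c) *Neither of these holds.* Put $K=K_S$ and $\nu=|S\setminus K|\ge1$. The cut sets strictly contained in $S$ are the $\nu$ sets $S-i$, $i\in S\setminus K$, and they are minimal. If $\nu=1$, comparing (14) for $S$ and for $K$ gives $\eta[S]=\eta[K]+z_S-z_K$. So $|\eta[S]|_l\lesssim Z$.

If $\nu\ge2$, we use
$$(\nu-1)\eta[S]=\sum_{i\in S\setminus K}\eta[S-i]-\eta[K].$$
For $K=\emptyset$ this again gives $|\eta[S]|_l\lesssim Z$. Otherwise (14) becomes
$$\eta'[K]=r[K]\{\eta[K]/(\nu-1)+\tilde z\},\qquad |\tilde z|_l\lesssim Z.$$
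The coefficient of $\eta[K]$ is positive. Solving backward from $\tau$ therefore yields
$$|\eta[K](t)|\le|\eta[K](\tau)|+C\int_t^\tau|\tilde z(v)|\,dv/v.$$
By Young's inequality, $|\eta[S]|_l\lesssim Z+U(\tau)^{1/2}$.

Summing over $S$ gives $\Xi\lesssim N_\delta+\sqrt\tau\,\Xi+U(\tau)^{1/2}$. For small $\delta_0$ we conclude that $Z^2\lesssim N_\delta^2+\tau U(\tau)$.

Now write $h(x)=\sum_{S\in\mathcal C}c'_Sx^S$, so that $Q=\sum_Sc'_SF^S\eta[S]^2$. By Möbius inversion, $c'_S=1$ in case (a), and $c'_S=1-\nu\le0$ in case (c). The terms of case (c) can thus be dropped from an upper bound. Cases (a) and (b) give
$$Q(\tau)\le C\{N_\delta^2+\tau U(\tau)\}\le C'\{N_\delta^2+\tau^2\mathcal E(\tau)\}.\tag{15}$$

*Step 4: conclusion.* Let $\Phi(\delta)=\int_\delta^{1-\delta}\mathcal E\,dt$. By (10), $Q'\le2\sum_Dp_Ds_D^2-\mathcal E/2$. Integrate this over $[\tau,1-\delta]$, use (13) and (15), and average over $\tau\in[\delta,2\delta]$. We obtain
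$$\Phi(2\delta)\le CN_\delta^2+C\delta\,\Phi(\delta).$$
For a given direction $\Phi$ is bounded, and $N_{\delta/2}\lesssim N_\delta$. Iterating along $\delta/2,\delta/4,\dots$ therefore gives a convergent geometric series when $\delta_0$ is small. Thus $\Phi(\delta)\lesssim N_\delta^2$.

Consider the second term in (8). We have
$$\eta[K_D]=\eta[D]-\sum_{i\in D\setminus K_D}(\eta[D]-\eta[D-i]).$$
So, for $t\le1/2$, that term is $\lesssim U/t\lesssim\mathcal E$.

Let $t\ge1/2$ and $i\in K_D-a$. Some $B\in\mathcal B$ satisfies $i\in B\subset D^c+i$. For $i'\in B-i$, the set $D'=(B-i')^c$ has $p_{D'}\gtrsim p_D$ and $V_{D'}\gtrsim\eta_i^2/u^2$. Hence $p_D\eta_i^2/u^2\lesssim\mathcal E$.

Finally, $H\eta_a=\dot H-\sum_D\pi_D\eta[K_D-a]$. The sum has just been controlled, and Hardy's inequality gives $\int_{1/2}^{1-\delta}\dot H^2u^{-2}dt\lesssim N_\delta^2$. This proves (8).

On $[\delta,1-\delta]$ we have $|\eta|^2\le C_\delta\mathcal E$. Under (R), each $\eta_i'$ is a fixed linear combination of the functions $\eta'[K_D]=r[K_D](s_D-\ell_D)$. This proves (9). $\square$

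For the rest of the paper, (R) holds and $F\in\mathcal F$. By (9), $|\eta_j(t_0)|\lesssim\|s(\eta)\|$, so $w_*$ exists.

Let $F^\sharp$, depending on $n$, have densities that are constant on cells, with rational cell probabilities within a factor $1\pm1/n$ of those of $F$. For large $n$, Lemma 7.1 applies to $F^\sharp$ with constants independent of $n$. Moreover, $p^\sharp/\mu\to p/\mu$ boundedly and in measure.

LEMMA 7.2. *The element $F^\sharp$ is admissible with probability tending to one, and*
$$\sup|F^\sharp-F|\lesssim k^{-1},\qquad \|\Pi(p/\mu)-p^\sharp/\mu\|^2\lesssim k^{-2}\log k,\qquad \limsup_nJ(F^\sharp)\le\sigma^2.$$

PROOF. The $l$th cell $I$ from the nearer endpoint has length $\asymp l/k^2$. Put $\varepsilon_I=1/l$. On $I$ we have $|F_i^\sharp-F_i|\lesssim\varepsilon_Itu$, and the functions $F_i/t$ and $\bar F_i/u$ oscillate by $O(\varepsilon_I)$. Except on the two end cells, so does $\log\mu_D$. Since
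$$\frac{p_D}{\mu_D}=\sum_{i\in K_D}f_i\,(F/t)^{D-i}(\bar F/u)^{D^c},$$
we get $|\Pi(p/\mu)-p^\sharp/\mu|\lesssim\varepsilon_I$ on every cell.

Now $|I|\varepsilon_I^2\lesssim k^{-2}/l$. This gives the first two bounds, and also $\Delta(F^\sharp,F)^2\lesssim k^{-2}\log k$. The first condition in (5) then follows from Proposition 6.2.

By Bernstein's inequality, with probability tending to one, the square roots of the frequency and the probability of $I\times\{D\}$ differ by $O(\sqrt{\log n/n_1})$, simultaneously for all $I$ and $D$. Together with the cellwise bound above, this gives the second condition in (5).

To bound $J$, fix a small $\delta$ with $\chi(t_0)=1$, and put
$$\Lambda(\eta)=\eta_j(t_0)-P^\sharp[\chi w_*s^\sharp(\eta)].$$
By (4),
$$\Lambda(\eta)=\sum_D\int w_*\pi_D\,\eta[K_D]\chi'\,dt+\sum_D\int\chi w_*\big\{(\pi_D-\pi_D^\sharp)\eta'[K_D]+\ell_Dp_D-\ell_D^\sharp p_D^\sharp\big\}dt.$$
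We have $\pi_D|\chi'|\lesssim\mu_D/u$. By (8) at $F^\sharp$, the first sum is bounded in absolute value by $C\|w_*1_{\{\chi<1\}}\|N_\delta^\sharp$. By (9), the second is $o(1)N_\delta^\sharp$ as $n\to\infty$, uniformly in $\eta$. So, given $\varepsilon>0$, we can choose $\delta$ such that $|\Lambda|\le\varepsilon N_\delta^\sharp$ for large $n$.

By the Riesz representation theorem, $\Lambda(\eta)=P^\sharp[w_1s^\sharp(\eta)]$, where
$$w_1=\omega^\delta\phi+b\,\delta^{-1/2}1_{\{Y>1-\delta\}},\qquad P^\sharp[\omega^\delta\phi^2]+b^2\le\varepsilon^2.$$
Hence $\|w_1\|\le C\varepsilon$, with $C$ independent of $\delta$. Also $\|w_1\|_\omega\le C_\delta\varepsilon$: take $c=b\delta^{-1/2}$ in the definition, and note that $\mu_D/\omega_D$ is integrable at $0$.

After centering, $\chi w_*+w_1$ is an influence function at $F^\sharp$. Its seminorm $\|\cdot\|_\omega$ is bounded in $n$. Therefore $\limsup_nJ(F^\sharp)\le(\sigma+C\varepsilon)^2$. $\square$

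LEMMA 7.3. *Let $\eta=\log(F^\sharp/F^\circ)$. Uniformly on the event that $F^\sharp$ is admissible,*
$$P^\sharp w^\circ-\eta_j(t_0)=o(n^{-1/2}),\qquad \|w^\circ-w_*\|\to0,\qquad P^\circ(w^\circ)^2\to\sigma^2.$$

PROOF. We argue along an arbitrary sequence of outcomes in these events. Write $w=w^\circ$. The symbol $\preceq$ denotes inequality up to a constant times a power of $\log n$.

By Lemma 7.2, $P^\circ w^2\le\sigma^2+o(1)$ and $\|w\|_\omega\preceq1$. The minimizing constant $c$ in $\|w\|_\omega$ satisfies $|c|=|P^\circ(w-c)|\preceq1$.

*The remainder.* The function $\eta$ is a direction. Compute $s$, $\ell$ and $V$ for it at $F^\circ$, and put
$$\lambda=\log(\pi^\sharp/\pi^\circ),\qquad \varrho=p^\sharp/p^\circ-1,\qquad b^2=\lambda^2+V.$$
The density bounds give $e^{\pm\lambda}\preceq1$, $b\preceq1$ and, by Taylor's formula, $|\lambda-\ell|\preceq V$. They also make $V_D$ comparable, in the sense of $\preceq$, to $\sum_{i\notin D}\{g(F_i^\sharp)-g(F_i^\circ)\}^2$. Since both elements satisfy (5),
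$$\|b\|^2\preceq n^{-2/3},\qquad \int_I\varrho_D^2\mu_D\,dt\preceq n^{-1}\quad\text{for all }I,D.\tag{16}$$

By (3), $s=(1+\varrho)e^{-\lambda}-1+\ell$. So $R=\varrho-s$ satisfies $|R|\preceq|\varrho|b+b^2$. Since $w$ is an influence function at $F^\circ$ and $P^\circ R=0$,
$$|P^\sharp w-\eta_j(t_0)|=|P^\circ[(w-c)R]|\preceq\|\sqrt\omega\,\varrho b\|+\|\sqrt\omega\,b^2\|.\tag{17}$$

We treat the two halves of $[0,1]$ together. For $t\le1/2$ and a given $D$, set
$$v=t,\qquad \beta=|\lambda_D|+\sqrt t\sum_{i\notin D}|\eta_i|,\qquad (l,\alpha)=(|D|,|D|-0.1).$$
For $t\ge1/2$, set
$$v=u,\qquad \beta=|\eta_a|+\sum_{i\ne a}|\eta_i|/u,\qquad (l,\alpha)=(\kappa+1,\kappa-0.1).$$
In both cases $\alpha\ge0.6\,l$ and $\alpha+1/2\ge0.8\,l$. Moreover,
$$\omega_Db_D^2\preceq v^\alpha\beta^2,\qquad \beta+|v\beta'|\preceq1,\qquad \int_0^{1/2}v^{l-1}\beta^2dv\preceq n^{-2/3}.$$
The last bound comes from (16). On the right half it also uses (11) and, for $\eta_a$, the identity $\lambda_D=\sum_i\eta_i$ for the full set $D$.

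By the derivative bound, $\beta\ge\beta(v)/2$ on a subinterval of $[v/2,v]$ whose length is at least $v\beta(v)$ divided by a power of $\log n$. Hence
$$v^l\beta^3\preceq n^{-2/3},\qquad v^\alpha\beta^2\preceq(v^l\beta^3)^{0.6}\preceq n^{-2/5}.\tag{18}$$
With (16), this gives $\|\sqrt\omega\,b^2\|^2\preceq n^{-16/15}$.

Next, splitting the integral at $v^l=n^{-2/3}$,
$$\int_0^{1/2}v^{\alpha-1/2}\beta^2dv\le\int_0^{1/2}v^{0.8l-1}\beta^2dv\preceq n^{-8/15}.$$
A cell other than an end cell has length $\asymp\sqrt v/k$, and the oscillation of $\beta$ on it is $\preceq1/(k\sqrt v)$. As $\alpha>1/2$,
$$\sum_I\sup_Iv^\alpha\beta^2\preceq k\int_0^{1/2}v^{\alpha-1/2}\Big(\beta^2+\frac1{k^2v}\Big)dv+k^{-2\alpha}\preceq kn^{-8/15}+k^{-1}.$$
By (16), $\|\sqrt\omega\,\varrho b\|^2\preceq n^{-1}(kn^{-8/15}+k^{-1})$. Since $0.51<8/15$, the right side of (17) is smaller than $n^{-1/2}$ by a power of $n$. This proves the first assertion.

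*Convergence of $w$.* Let $\gamma=1/(10m)$ and $A_n=[n^{-\gamma},1-n^{-\gamma}]$. Outside $A_n$ we have $\omega\le n^{-0.9\gamma}$, so $\|w1_{A_n^c}\|^2\preceq n^{-0.9\gamma}$.

Each cell meeting $A_n$ has $\mu_D$-mass $\gtrsim n^{-0.61}$, and the oscillation of $\varrho_D$ on it is $\preceq n^{\gamma/2}/k$. By (16), $\varrho\to0$ uniformly on $A_n$. Consequently,
$$P^\sharp w^2=P^\circ w^2+o(1)\le\sigma^2+o(1).$$
In particular, $\|w\|$ is bounded.

Let $\xi$ be a direction with compact support in $(0,1)$. Then
$$\xi_j(t_0)=\sum_D\int w_D\{\pi_D^\circ\,\xi'[K_D]+\ell_D^\circ(\xi)\,p_D^\circ\}dt.$$
By (18) and the convergence of $\varrho$ and $p^\sharp$, the expression in braces tends to $p_Ds_D(\xi)$ in $L^2(dt)$. Hence $P[(w-w_*)s(\xi)]\to0$.

These scores are dense in the tangent space, which contains $w_*$. Therefore $P[ww_*]\to\sigma^2$. Dominated convergence gives $\|w_*(p^\sharp-p)/\mu\|\to0$, so $P^\sharp[ww_*]$ and $P^\sharp w_*^2$ also tend to $\sigma^2$. Expanding the square yields $P^\sharp(w-w_*)^2\to0$. The last two assertions follow. $\square$

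PROOF OF THEOREM 4.1(i). With $\eta$ as in Lemma 7.3,
$$\hat\theta-\theta=(P^{(2)}-P)\Pi w^\circ+(P\Pi w^\circ-P^\sharp w^\circ)+\{P^\sharp w^\circ-\eta_j(t_0)\}+\log\frac{F_j^\sharp(t_0)}{F_j(t_0)}.$$
The operator $\Pi$ is an orthogonal projection for $\|\cdot\|$. So the second term is bounded in absolute value by $\|w^\circ\|\,\|\Pi(p/\mu)-p^\sharp/\mu\|$. By Lemmas 7.2 and 7.3, the last three terms are $o_P(n^{-1/2})$.

Since the mesh of the partition tends to zero, $\Pi w_*\to w_*$. Thus $\|\Pi w^\circ-w_*\|\to0$ in probability. Conditionally on the first subsample, Chebyshev's inequality shows that the first term is $P^{(2)}w_*+o_P(n^{-1/2})$. As $n_1/n\to0$, this equals $P_nw_*+o_P(n^{-1/2})$. An expansion in the efficient influence function implies regularity and efficiency ([14], Lemma 25.23). The consistency of $\hat\sigma^2$ is part of Lemma 7.3.

For the uniform statement, let $\hat\theta\in\mathbb R^m$ be the resulting estimator of $\log F(1/2)$. Let $G_{nD}$ be the empirical subdistribution functions. Choose $\check F$ to minimize, up to $1/n$,
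$$|\log\tilde F(1/2)-\hat\theta|+\max_D\sup_t|\tilde G_D(t)-G_{nD}(t)|$$
over vectors of continuous distribution functions. Put $\xi=\log(\check F/F)$. Comparison with $\tilde F=F$ shows that $|\xi(1/2)|$ and $\max_D\sup|\check G_D-G_D|$ are $O_P(n^{-1/2})$.

By (2) and (R), each $d\xi_i$ is a fixed linear combination of the measures
$$\frac{d(\check G_D-G_D)}{\check\pi_D}+\Big(\frac1{\check\pi_D}-\frac1{\pi_D}\Big)dG_D.$$
Consider the largest subinterval of $[\delta,1-\delta]$ that contains $1/2$ and on which $|\xi|$ does not exceed a small fixed constant. There the functions $1/\check\pi_D$ are bounded and have bounded variation, uniformly in $n$. Integration by parts gives
$$|\xi(t)|\le O_P(n^{-1/2})+C\Big|\int_{1/2}^t|\xi(v)|\,dv\Big|.$$
By Gronwall's inequality, $\xi=O_P(n^{-1/2})$ uniformly on this subinterval. By continuity, the subinterval is all of $[\delta,1-\delta]$ with probability tending to one. $\square$
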